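\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sec}{\operatorname{Sec}}
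\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Lift}{\operatorname{Lift}}

\title[Perverse filtrations with arbitrary coefficients]{Multiplicativity of perverse filtrations with arbitrary coefficients for Hilbert schemes of fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a smooth surface $S$ fibered in curves of genus $g$ over a curve $C$, and a commutative ring $A$ in which the multiplicities of the multiple fibers are invertible. We prove that the perverse filtration on $H^*(S^{[n]},A)$ defined by $S^{[n]}\to C^{(n)}$ is multiplicative if and only if $\binom{g-1}{k}=0$ in $A$ for $1\le k\le n/2$, and that it is then multiplicative at the level of sheaves. When the condition fails, we determine exactly how far the cup product can raise the perversity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
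Fix a commutative ring $A$ and a proper morphism $\pi:X\to B$ of smooth complex varieties with equidimensional fibers. For a complex $\CF$ on $B$, write $P_k\CF={}^p\tau_{\le k+\dim B}\CF$ for its middle perverse truncation. The \emph{perverse filtration} of $\pi$ is
\[
P_kH^d(X,A)=\mathrm{Im}\big(H^d(B,P_kR\pi_*A)\to H^d(X,A)\big),
\]
and it is \emph{multiplicative} if $P_i\cup P_j\subset P_{i+j}$ for all $i,j$. This paper determines when this holds for the Hilbert schemes of points on a fibered surface. The answer depends on the arithmetic of the fiber genus in the ring $A$.

\subsection{Motivation and earlier work}
The $P=W$ conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM}, proved for $\mathrm{GL}_n$ in \cite{MS,HMMS}, identifies the perverse filtration of a Hitchin system with a weight filtration. In particular that perverse filtration is multiplicative, and one would like to know which other maps share this property.

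Hilbert schemes are a basic test case. By a \emph{fibered surface of genus $g$} we mean a proper surjection $f:S\to C$ from a smooth connected quasi-projective surface to a smooth curve, whose general fiber is a connected curve of genus $g$. It induces maps
\[
\pi_n:S^{[n]}\to S^{(n)}\to C^{(n)}.
\]
These include five families of parabolic Hitchin systems, studied by Zhang \cite{Z1} and Shen--Zhang \cite{SZ}. Following Zhang, $f$ is of \emph{Hitchin type} if $C=\BA^1$ and $H^*(S,\BQ)$ restricts isomorphically to $H^*(f^{-1}(0),\BQ)$. A splitting $G_\bullet$ of the perverse filtration is \emph{strongly multiplicative} if $G_i\cup G_j\subset G_{i+j}$.

\begin{thm}[{\cite[Theorems 1.2 and 1.5]{Z2}}]\label{zhang}
Let $A=\BQ$ and $n\ge2$. If the perverse filtration of $\pi_n$ is multiplicative, then $g=1$. The converse holds if $n=2$. It also holds if $f$ is of Hitchin type, and in that case there is a strongly multiplicative splitting.
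\end{thm}

Zhang expected the converse to hold in general \cite[Remark 4.10]{Z2}, and later proved its analogue for the individual fibers of $\pi_n$ \cite{Z3}. Multiplicativity at the level of sheaves was established by Maulik--Shen--Yin for dualizable abelian fibrations with Fourier vanishing \cite{MSY}, and by Wang--Wang--Yu for Ng\^o fibrations with rationally smooth total space \cite{WWY}. The latter theorem should cover $\pi_n$ when $f$ is a relatively minimal elliptic fibration. All of these results have rational coefficients and rely on the decomposition theorem.

\subsection{Hilbert schemes of arbitrary fibered surfaces}
The \emph{multiplicity} of a fiber $\sum b_iE_i$ of $f$ is $\gcd(b_i)$. All multiplicities are $1$ if $f$ has a section. Our main theorem is the following.

\begin{thm}[Section \ref{sec:proof}]\label{main}
Let $f:S\to C$ be a fibered surface of genus $g$, and let $A$ be a commutative ring in which the multiplicity of every fiber is invertible. For $n\ge1$ and $e\ge0$, the following are equivalent.
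\begin{enumerate}
\item $P_iH^*(S^{[n]},A)\cup P_jH^*(S^{[n]},A)\subset P_{i+j+e}H^*(S^{[n]},A)$ for all $i,j$.
\item For all $r\ge2$ and all $i_1,\dots,i_r$, the cup product
\[
P_{i_1}R\pi_{n*}A\otimes^L\cdots\otimes^LP_{i_r}R\pi_{n*}A\to R\pi_{n*}A
\]
factors through $P_{i_1+\cdots+i_r+e}R\pi_{n*}A$ in the derived category.
\item For all positive integers $k_0,\dots,k_e$ with $k_0+\cdots+k_e\le n/2$,
\[
\binom{g-1}{k_0}\cdots\binom{g-1}{k_e}=0\quad\text{in }A.
\]
\end{enumerate}
\end{thm}

The case $e=0$ is a criterion for multiplicativity. Note that the error $e$ in (2) does not grow with the number of factors.

\begin{cor}\label{cor}
Let $f$ be a fibered surface of genus $g$.
\begin{enumerate}
\item If $g=1$, the perverse filtration on $H^*(S^{[n]},\BQ)$ is multiplicative for every $n$. So is the one on $H^*(S^{[n]},\BZ)$ if $f$ has no multiple fiber.
\item Let $g\ne1$, and let $A$ be a field whose characteristic $p$ divides no multiplicity. Let $q$ be the largest power of $p$ dividing $g-1$, with $q=1$ if $p=0$. The least $e\ge 0$ such that $P_i\cup P_j\subset P_{i+j+e}$ for all $i,j$ is
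\[
e=\left\lfloor\frac{n}{2q}\right\rfloor .
\]
In particular, the filtration is multiplicative if and only if $n<2q$.
\end{enumerate}
\end{cor}

The first assertion confirms Zhang's expectation. The second shows that the restriction to elliptic fibrations is special to characteristic zero. For example, for a genus $5$ fibration with a section, the filtration on $H^*(S^{[n]},\BF_2)$ is multiplicative exactly for $n\le7$.

The link between multiplicativity and splittings in Theorem \ref{zhang} also depends on the coefficients. In the next statement the filtration is multiplicative over every ring, by Theorem \ref{main}.

\begin{thm}[Section \ref{sec:split}]\label{split}
Let $f:S\to\BA^1$ be an elliptic fibration with a section, such that $H^*(S,\BZ)\to H^*(f^{-1}(0),\BZ)$ is an isomorphism. The perverse filtration on $H^*(S^{[n]},A)$ has a strongly multiplicative splitting if and only if $n!$ is invertible in $A$.
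\end{thm}

The hypothesis on multiplicities in Theorem \ref{main} cannot be removed; Section \ref{sec:enr} gives a counterexample. Without it we still have (2)$\Rightarrow$(1)$\Rightarrow$(3), but we do not know the exact criterion.

\subsection{Factorization}
With general coefficients the decomposition theorem is unavailable, and Nakajima monomials do not span the cohomology. We use instead that $\pi_n$ is locally a product of smaller $\pi_k$ away from the small diagonal $C\subset C^{(n)}$. Thus the complexes $R\pi_{n*}A$ factorize in the sense of Beilinson--Drinfeld \cite{BD}. We construct a filtered cup product by extending it across the small diagonal, one $n$ at a time. Such inductions are familiar for factorization algebras; see for example \cite{Ga}.

The main estimate is that $P_kR\pi_{n*}A$ has no cohomology sheaves above degree $2k$. It leaves one obstruction for each $n$. Stalk bounds are also used to control obstructions to filtered lifts in \cite{WWY}, where a group action makes the obstruction groups vanish. Here the groups are nonzero. We show that the obstructions are controlled by integers $a_m$, each of which is an integer-valued polynomial in $g$ of degree at most $n/2$ vanishing at $g=1$. This is the origin of the binomial coefficients.

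\subsection{Outline}
Section 2 describes the integral direct images and proves the stalk estimate. Section 3 develops the obstruction theory and studies the integers $a_m$. In Section 4 we obtain the matching lower bound from tautological classes and prove the theorems above.

\section{Hilbert schemes}
\subsection{Perverse sheaves}
Let $f:S\to C$ be a fibered surface, and let $\Lambda$ be the ring obtained from $\BZ$ by inverting the multiplicities of its fibers. Put $F_c=f^{-1}(c)$ and
\[
\CK_n=R\pi_{n*}\Lambda .
\]
We use the analytic topology, and all tensor products are derived. Stratify $C^{(n)}$ by the multiplicities of a divisor at the critical values of $f$ and the partition type of its remaining part. Over any ring, the perverse $t$-structure is defined by the usual conditions on stalks and costalks \cite[Section 2.1]{BBD}. We write $\Gr_k\CF$ for the cone of $P_{k-1}\CF\to P_k\CF$.

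Call a constructible complex $\CP$ of $\Lambda$-modules \emph{flat perverse} if $\CP\otimes\Bbbk$ is perverse for every field $\Bbbk$ over $\Lambda$. Equivalently, $\CP$ is perverse and multiplication by each prime is a monomorphism of $\CP$; compare \cite[Section 3.3]{BBD}. This class is closed under extensions, exterior products, finite direct images and Verdier duality $\BD$. Stalks and costalks are perfect complexes, so $\CP\otimes A$ is then perverse for every $\Lambda$-algebra $A$. A complex $\CF$ on $C^{(n)}$ has \emph{type $k$} if $\CF[n+k]$ is flat perverse.

\subsection{Vertical cycles}
Let $\rho:S^{[n]}\to S^{(n)}$ be the Hilbert--Chow morphism. The punctual Hilbert scheme of length $k$ is irreducible of dimension $k-1$ \cite{Br}, so every fiber of $\pi_n$ has dimension $n$.

For a partition $\nu=(\nu_1,\dots,\nu_\ell)=1^{t_1}2^{t_2}\cdots$ of $n$, of length $\ell=\ell(\nu)$, and a space $Y$, put $Y^{(\nu)}=\prod_iY^{(t_i)}$. Let $\iota_\nu:Y^{(\nu)}\to Y^{(n)}$ be the map $(y_i)\mapsto\sum\nu_iy_i$. Define
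\[
\Xi_\nu\subset C^{(\nu)}\times_{C^{(n)}}S^{[n]}
\]
as the closure of the set of pairs $((c_i),\bigsqcup Z_i)$, where the $c_i$ are distinct regular values and $Z_i\subset F_{c_i}$ is a subscheme of length $\nu_i$. It has dimension $n+\ell$, which is the dimension of the fiber product. Its direct image is a class $\xi_\nu\in H^{2(n-\ell)}(S^{[n]},\BZ)$. As correspondences, the $\Xi_\nu$ define a morphism
\begin{equation}\label{phi}
\phi_n:\CT_n:=\bigoplus_{\nu\vdash n}\iota_{\nu*}\Lambda_{C^{(\nu)}}[-2(n-\ell(\nu))]\longrightarrow\CK_n .
\end{equation}
The summand indexed by $\nu$ has type $n-\ell(\nu)$.

These constructions \emph{factorize}. That is, near a sum of two divisors with disjoint supports, the spaces $S^{[n]}$ and $\bigsqcup_\nu C^{(\nu)}$ and the cycle $\sum_\nu\Xi_\nu$ are the products of the corresponding objects for the two divisors.

The integral cohomology of $(\BC^2)^{[n]}$ is well known; see \cite{ES,QW}. We need it in the following form.

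\begin{lem}\label{HC}
\begin{enumerate}
\item For a bidisc $U$ with its first projection, the classes $\xi_\nu$ form a basis of $H^*(U^{[n]},\BZ)$.
\item The odd direct images of $\BZ$ under $\rho$ vanish, and
\[
R^{2j}\rho_*\BZ\cong\bigoplus_{n-\ell(\nu)=j}\iota_{\nu*}\BZ_{S^{(\nu)}} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, $U^{[n]}$ has the homology of $(\BC^2)^{[n]}$ and of the punctual Hilbert scheme. This homology is free, and its rank is the number of partitions of $n$ \cite{ES}. Let $z_\lambda$ be the homology class of a product of punctual Hilbert schemes of lengths $\lambda_i$ at points with distinct first coordinates. By factorization, $\langle\xi_\nu,z_\lambda\rangle$ is the sum of $\prod_i\langle\xi_{\nu^i},z_{(\lambda_i)}\rangle$ over tuples $\nu^i\vdash\lambda_i$ with union $\nu$. For degree reasons only $\nu^i=(\lambda_i)$ contributes.

The cycles $\xi_{(k)}$ and $z_{(k)}$ meet only at the ideal $(x,y^k)$. In the chart
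\[
\Big(x-\sum_{i<k}u_iy^i,\ y^k-\sum_{i<k}v_iy^i\Big)
\]
they are given by $u_1=\cdots=u_{k-1}=0$ and by $u_0=v_0=\cdots=v_{k-1}=0$. Hence $\langle\xi_\nu,z_\lambda\rangle=\delta_{\nu\lambda}$, and both families are bases. This proves (1).

The sets $\prod U_i^{(n_i)}$, with $U_i\subset S$ disjoint bidiscs, form a basis of the topology of $S^{(n)}$. By (1), the cohomology of $\prod U_i^{[n_i]}$ is the group of functions on tuples of partitions $\nu^i\vdash n_i$. These tuples index the connected components of the preimage of $\prod U_i^{(n_i)}$ in $\bigsqcup_\nu S^{(\nu)}$. The identification is compatible with restriction, because an inclusion $\bigsqcup U_i\subset U$ sends $\bigotimes z_{\nu^i}$ to $z_{\bigcup\nu^i}$. This proves (2).
\end{proof}

Together with Ehresmann's theorem, the lemma shows that $\CK_n$ is constructible for our stratification.

\subsection{The stalk estimate}
\begin{prop}\label{stalk}
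For all $n$ and $k$, the following hold.
\begin{enumerate}
\item $\Gr_k\CK_n$ has type $k$.
\item $\mathcal H^i(\Gr_k\CK_n)=0$ for $i>2k$.
\item If $c$ is a regular value of $f$, then $\phi_n$ induces an isomorphism
\[
\mathcal H^{2k}(\Gr_k\CT_n)_{nc}\xrightarrow{\sim}\mathcal H^{2k}(\Gr_k\CK_n)_{nc}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. Away from the small diagonal, (1) and (2) follow from factorization. So we work on $D^{(n)}$, where $D$ is a small disc centered at a point $c$.

\emph{Step 1: regular values.} Choose a homeomorphism $f^{-1}(D)\cong F\times D$ over $D$. Decompose $F$ into a point, $2g$ open intervals and an open $2$-cell. For a cell $O$, let $L_n^O$ be the direct image with compact supports of $\Lambda$ along
\[
\rho^{-1}\big((O\times D)^{(n)}\big)\to D^{(n)} .
\]
By Lemma \ref{HC}(2), $L_n^O$ is an iterated extension of the following complexes, one for each $\nu\vdash n$, where $\ell=\ell(\nu)$.
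\[
\begin{array}{c|c|c|c}
\dim O&\text{complex}&\text{type }k&\text{cohomological degree}\\ \hline
0&\iota_{\nu*}\Lambda[2\ell-2n]&n-\ell&2k\\
1&\iota_{\nu*}j_!\,\mathrm{sgn}[\ell-2n]&n&2k-\ell\\
2&\iota_{\nu*}\Lambda[-2n]&n+\ell&2k-2\ell
\end{array}
\]
Here $j$ is the inclusion of the complement of the discriminants of the factors of $D^{(\nu)}$, and $\mathrm{sgn}$ is the sign local system. The second row holds because $H^*_c(\BR^{(t)})=0$ for $t\ge2$, and because $j$ is affine. The third row is dual to the first: $\BD(L_n^O)[-4n]$ is the ordinary direct image, and $O$ is contractible.

Partition $f^{-1}(D)^{[n]}$ into locally closed sets by the lengths $n_O$ supported on the sets $O\times D$. This exhibits $\CK_n$ as an iterated extension of the direct images of $\boxtimes_OL^O_{n_O}$ under the finite addition maps. Hence $\CK_n$ has a finite filtration in which each graded piece has some type $k$ and is a sheaf placed in one degree $\le2k$. Equality holds exactly for the pieces of $L_n^{\mathrm{pt}}$.

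Consider the spectral sequence of this filtration in perverse cohomology. Over $\BQ$, the complex $R\rho_*\BQ$ is the sum of its shifted cohomology sheaves \cite{GS}. Moreover, the direct image of $\BQ$ along $(F\times D)^{(t)}\to D^{(t)}$ is the $\mathfrak S_t$-invariant part of the direct image of $H^*(F,\BQ)^{\otimes t}$ along $D^t\to D^{(t)}$. Expanding in a basis of $H^*(F,\BQ)$, we see that $\CK_n\otimes\BQ$ is isomorphic to the direct sum of the rationalized graded pieces above. Comparing lengths, the spectral sequence degenerates over $\BQ$. Its terms are torsion free, so it degenerates over $\Lambda$.

Thus $\Gr_k\CK_n$ is an iterated extension of the pieces of type $k$, which gives (1) and (2). Also, the restriction $\CK_n\to L_n^{\mathrm{pt}}$ identifies $\mathcal H^{2k}(\Gr_k\CK_n)_{nc}$ with $H^{2k}$ of the punctual Hilbert scheme. So (3) follows from Lemma \ref{HC}(1).

\emph{Step 2: an exact functor.} Now let $c$ be a critical value. Identify $(D,c)$ with $(\BC,0)$ by a homeomorphism; this preserves the stratifications of the symmetric products. For $x\in\BP^1$, let $H_x\subset(\BP^1)^{(t)}=\BP^t$ be the hyperplane of divisors containing $x$. For a complex $\CF$ on $\BC^{(t)}$, constructible for our stratification, put
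\[
\Phi_t(\CF)=R\Gamma\big(\BC^{(t)},\,\BC^{(t)}\cap H_1;\,\CF\big).
\]
This functor is $t$-exact, by the argument of Beilinson \cite[Lemma 3.3]{Be}. Indeed, restrict $\CF$ to the complement of $H_1\cup H_\infty$, and extend it by $j_{1!}$ across $H_1$ and by $Rj_{\infty*}$ across $H_\infty$. Near any point, $\BP^t$ is a product of stratified spaces in which $H_1$ and $H_\infty$ come from different factors. Hence the two extensions commute, and
\[
\Phi_t(\CF)=R\Gamma(\BP^t\setminus H_\infty,j_{1!}\CF)=R\Gamma_c(\BP^t\setminus H_1,Rj_{\infty*}\CF).
\]
By Artin vanishing \cite[Theorem 10.3.8]{KS}, the first expression is right $t$-exact and the second is left $t$-exact.

\emph{Step 3: $\Phi_t(\CK_t)$ is a free module in degree $2t$.} Let $N$ be the preimage of a large closed disc in $\BC$; it retracts onto $F_0$. Let $\Bbbk$ be a field over $\Lambda$. The map $H_2(F_1,\Bbbk)\to H_2(N,\Bbbk)$ is injective, since the multiplicity of $F_0$ is nonzero in $\Bbbk$. So $H_i(N,F_1;\Bbbk)=0$ for $i\ge3$. Divide $\partial N$ into the preimages of two half circles. Lefschetz duality gives $H_i(N,F_1;\Bbbk)\cong H^{4-i}(N,F_1;\Bbbk)$, so these groups also vanish for $i\le1$. Therefore $N/F_1$ has the $\Lambda$-homology of a wedge of $2$-spheres.

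By Dold \cite{D}, the $\Lambda$-homology of the symmetric smash powers of a pointed complex depends only on its $\Lambda$-homology. For a wedge of $2$-spheres, the $i$-th symmetric smash power is a wedge of $2i$-spheres. So the cohomology of $N^{(\nu)}$, relative to the locus where some point lies on $F_1$, is free and concentrated in degree $2\ell(\nu)$. The claim follows from Lemma \ref{HC}(2). By Step 2, $\Phi_t(\Gr_i\CK_t)$ vanishes for $i\neq t$. In particular,
\begin{equation}\label{Phi}
\Phi_t(\Gr_i\CK_t)\text{ is free and concentrated in degree }2i .
\end{equation}

\emph{Step 4: critical values.} The kernel of a prime on a perverse cohomology sheaf of $\CK_n$ is supported at the point $n[0]$, by Step 1 and induction. The exact functor $\Phi_n$ sends such a sheaf to its stalk, so the kernel vanishes by \eqref{Phi}. This proves (1).

The stalk of $\Gr_k\CK_n$ at $n[0]$ is $R\Gamma(\BC^{(n)},\Gr_k\CK_n)$, since the stratification is conical. Filter $\BC^{(n)}$ by the multiplicity $t$ of the point $1$. By factorization the graded pieces of this complex are
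\[
\bigoplus_i\Phi_{n-t}(\Gr_i\CK_{n-t})\otimes(\Gr_{k-i}\CK_t)_{t[1]} .
\]
By \eqref{Phi} and Step 1 they lie in degrees $\le2i+2(k-i)=2k$. This proves (2).
\end{proof}

By Proposition \ref{stalk}(1) and the self-duality of $\CK_n$, for every $\Lambda$-algebra $A$ we have
\begin{equation}\label{dual}
P_kR\pi_{n*}A=P_k\CK_n\otimes A,\qquad \CK_n/P_k\CK_n\cong\BD(P_{2n-1-k}\CK_n)[-4n].
\end{equation}

\section{Factorization and multiplicativity}
\subsection{Factorization systems}
In this section derived categories are stable $\infty$-categories, and quotients are cofibers. The addition of divisors is a local homeomorphism on the locus of pairs with disjoint supports. So the formula
\[
\CF\star\CG=\mathrm{add}_!\big((\CF\boxtimes\CG)|_{\mathrm{disjoint}}\big)
\]
defines a symmetric monoidal structure on complexes of sheaves on $\bigsqcup_{n\ge0}C^{(n)}$. We call $n$ the \emph{weight}.

\begin{defn}
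A \emph{system} $\CF=(\CF_n)_{n\ge1}$ is a nonunital commutative algebra for $\star$ in positive weights. It is \emph{strict} if the maps $\CF_n\boxtimes\CF_{n'}\to\mathrm{add}^*\CF_{n+n'}$ are isomorphisms on the disjoint loci. A \emph{section} of $\CF$ is a morphism to $\CF$ from the constant system $\Lambda$. We write $\Sec_n(\CF)$ for the space of such morphisms after all weights $>n$ are discarded.
\end{defn}

Suppose that $\CF$ is strict and that each $R\mathcal Hom(\CF_n,\CG_n)$ lies in degrees $\ge0$. Then all the spaces $\Map(\CF^{\star t},\CG)$ are discrete. In this \emph{discrete case}, a morphism of systems $\CF\to\CG$ is just a family of maps that is compatible with products in the ordinary derived categories.

For example, $\CT$ and $\CK$ are strict systems. The complex $R\mathcal Hom(\CT_n,\CK_n)$ lies in degrees $\ge0$, because $C^{(\nu)}\times_{C^{(n)}}S^{[n]}$ has dimension $n+\ell(\nu)$. So \eqref{phi} is a morphism of systems $\phi:\CT\to\CK$.

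\begin{lem}\label{latch}
Let $j$ be the inclusion of the complement of the small diagonal $C\subset C^{(n)}$. There is a cartesian square of spaces
\[
\begin{array}{ccc}
\Sec_n(\CF)&\longrightarrow&\Map(\Lambda,\CF_n)\\
\downarrow&&\downarrow\\
\Sec_{n-1}(\CF)&\longrightarrow&\Map(j_!\Lambda,\CF_n),
\end{array}
\]
natural in $\CF$ and under restriction to open subsets of $C$. In particular, a nonempty fiber of the left map is a torsor under $\Map(\Lambda_C,\CF_n)$, whose $i$-th homotopy group is $H_C^{-i}(C^{(n)},\CF_n)$.
\end{lem}

\begin{proof}
Let $L$ be the left adjoint of the truncation from systems in weights $\le n$ to systems in weights $<n$. For any system $\CE$, the natural map
\[
\Map(\CE_{\le n},\CF_{\le n})\to\Map(\CE_{<n},\CF_{<n})\times_{\Map((L\CE_{<n})_n,\CF_n)}\Map(\CE_n,\CF_n)
\]
is an equivalence. Indeed, if $\CE$ is free on $(V_t)$, this holds because $\CE_n=(L\CE_{<n})_n\oplus V_n$. Both sides turn geometric realizations in $\CE$ into limits, and every algebra has a free resolution.

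It remains to identify $(L\Lambda_{<n})_n\to\Lambda$. Taking the stalks at all divisors is a conservative symmetric monoidal functor that preserves colimits, so it commutes with $L$. Every divisor is uniquely a sum of divisors $tc$ with disjoint supports, and the symmetric groups permute the summands freely. Thus the stalks of the constant system form the free algebra with one generator at each divisor $tc$. The stalks of $L\Lambda_{<n}$ are obtained by omitting the generators with $t=n$. Hence $(L\Lambda_{<n})_n=j_!\Lambda$.
\end{proof}

\subsection{The cup product as a section}
Fix the number $r\ge2$ of factors. Let $\CF$ be $\CT$ or $\CK$. The perverse cohomology sheaves of $\CF$ are flat, so perverse truncation is compatible with exterior products. The functor $P_\bullet$ from complexes to filtered complexes is fully faithful. Therefore $P_\bullet\CF$ is a strict system of filtered complexes, and $\phi$ is a morphism of filtered systems.

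Let $M_\bullet$ be the tensor product filtration on $M=\CF_n^{\otimes(r+1)}$. Define
\[
\CN(\CF)_n=\BD(M)[-4n],\qquad W_d\,\CN(\CF)_n=\BD(M/M_{2n-d-1})[-4n].
\]
These form a system with an increasing filtration $W$, finite in each weight. Its graded pieces are
\begin{equation}\label{gr}
\Gr^W_d=\BD(\CG_{2n-d})[-4n],\qquad\CG_w=\bigoplus_{i_0+\cdots+i_r=w}\Gr_{i_0}\CF_n\otimes\cdots\otimes\Gr_{i_r}\CF_n .
\end{equation}

The cup product followed by the trace is a map $\CK_n^{\otimes(r+1)}\to\omega_{C^{(n)}}[-4n]$, where $\omega$ denotes the dualizing complex. These maps form a section $\mu$ of $\CN(\CK)$. Indeed, $\mu$ is the direct image of the fundamental class of $S^{[n]}$ under the diagonal into its $(r+1)$-fold fiber product over $C^{(n)}$, and these diagonals factorize. The morphism $\phi$ induces a filtered morphism $\CN(\CK)\to\CN(\CT)$. Let $\Gamma$ be the image of $\mu$.

We now make $\CN(\CT)$ explicit. A \emph{label} is a tuple $m=(\nu^0,\dots,\nu^r)$ of partitions of the same integer $n=|m|$. Labels are added by taking unions of partitions, and the function
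\[
d(m)=2n-\sum_{i=0}^r(n-\ell(\nu^i))
\]
is additive. Let $Z_m$ be the fiber product of the $C^{(\nu^i)}$ over $C^{(n)}$. Its points are sums $\sum m_jc_j$ of distinct points with nonzero labels, such that $\sum m_j=m$. Omitting finite direct images from the notation, we have
\[
\CN(\CT)_n=\bigoplus_{|m|=n}\omega_{Z_m}[-2d(m)],
\]
and $W$ is split by the grading $d(m)$. Both $\CN(\CT)$ and $\Gamma$ are defined over $\BZ$, whatever the multiplicities of the fibers are.

\subsection{A normal form}
In this subsection $C$ is projective and the coefficients are $\BZ$. Fix $c_0\in C$. Suppose we are given integers $a_m$ for the labels with $d(m)=1$, and integers $b_m$ for the labels with $d(m)=0$, where $b_0=1$. For a label $m$ with $d=d(m)\ge0$, define a $d$-cycle on $Z_m$ by
\begin{equation}\label{sigma}
\sigma(a,b)_m=\sum b_{m_0}a_{m_1}\cdots a_{m_d}\,\big[\{m_0c_0+m_1x_1+\cdots+m_dx_d\mid x_j\in C\}\big].
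\end{equation}
The sum is over labels $m_0$ with $d(m_0)=0$ and multisets $\{m_1,\dots,m_d\}$ with $d(m_j)=1$, such that $m_0+\cdots+m_d=m$. The brackets denote reduced subvarieties. Let $Z'_m$ be the union of all these subvarieties; it is empty if $d(m)<0$.

Both the sets $Z'_m$ and the cycles \eqref{sigma} factorize. Hence
\[
\CN'_n=\bigoplus_{|m|=n}\omega_{Z'_m}[-2d(m)]
\]
is a graded system mapping to $\CN(\CT)$. It lies in degrees $\ge0$, so we are in the discrete case. Thus $\sigma(a,b)$ is a section of $\CN'$, and hence of $\CN(\CT)$.

\begin{prop}\label{normal}
There are integers $a_m,b_m$ such that $\Gamma$ and $\sigma(a,b)$ are homotopic in $\Sec_n(\CN(\CT))$ for every $n$. The $a_m$ are determined by the restriction of $f$ to any analytic disc in $C$.
\end{prop}

\begin{proof}
The preimage of the small diagonal in $Z_m$ is a copy of $C$. So
\begin{equation}\label{BM}
H^{-i}_C(C^{(n)},\CN(\CT)_n)=\bigoplus_{|m|=n}H^{BM}_{2d(m)+i}(C,\BZ).
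\end{equation}
Suppose that the integers of weight $<n$ and a homotopy in $\Sec_{n-1}$ have been chosen. Set the integers of weight $n$ equal to zero for the moment. By Lemma \ref{latch}, the difference of $\Gamma$ and $\sigma(a,b)$ in weight $n$ is an element of \eqref{BM} with $i=0$. This group has a generator $[C]$ for each $m$ with $d(m)=1$, a generator $[c_0]$ for each $m$ with $d(m)=0$, and no others. Increasing $a_m$ or $b_m$ by one adds the corresponding generator to \eqref{sigma}. So we can make the difference zero, which proves existence.

Now restrict to a disc, which we may assume avoids $c_0$. There $\sigma(a,b)$ does not depend on $b$. The groups \eqref{BM} vanish for odd $i$, so by induction every component of every $\Sec_n$ is simply connected. Hence distinct components of a fiber of $\Sec_n\to\Sec_{n-1}$ lie in distinct components of $\Sec_n$. If $a$ and $a'$ first differ in weight $n$, then the corresponding sections lie in distinct components of one fiber, since $H_2^{BM}$ of a disc is $\BZ$. So they are not homotopic.
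\end{proof}

If $C$ is not projective, we define the $a_m$ using any smooth projective compactification of $f$.

\subsection{Lifting the cup product}
Call a family of ideals $J_{n,d}\subset\Lambda$, for $n\ge1$ and $d\in\BZ$, \emph{admissible} if
\[
J_{n,d}=\Lambda\ \text{ for }d\le0,\qquad J_{n,d+1}\subset J_{n,d},\qquad J_{n,d}J_{n',d'}\subset J_{n+n',d+d'} .
\]

\begin{prop}\label{lift}
Let $J$ be admissible, and suppose that $a_m\in J_{|m|,1}$ whenever $d(m)=1$. Let $A$ be a $\Lambda$-algebra with $J_{n,e+1}A=0$. Then the factorization in Theorem \ref{main}(2) exists for $r$ factors.
\end{prop}

\begin{proof}
For a filtered system $\CN$, let
\[
\CN^J_n=\operatorname*{colim}_{d\le d'}\,W_d\,\CN_n\otimes J_{n,d'}
\]
be the degree zero step of the tensor product of the two filtrations. Admissibility makes $\CN^J$ a system with a morphism $\CN^J\to\CN$. The construction is exact in $\CN_n$. So $\CQ_n=\CN_n/\CN_n^J$ has a finite filtration with graded pieces
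\[
\Gr^W_d\CN_n\otimes\Lambda/J_{n,d},\qquad d\ge1 .
\]
We write $\CQ_n(\CF)$ when $\CN=\CN(\CF)$. Our goal is to lift $\mu$ to $\CN(\CK)^J$.

\emph{The obstruction groups.} By \eqref{gr} and Verdier duality,
\[
R\Gamma_C\big(\Gr^W_d\otimes\Lambda/J_{n,d}\big)=R\mathrm{Hom}\big(R\Gamma_c(C,\CG_{2n-d}|_C),\Lambda/J_{n,d}\big)[-4n].
\]
For both $\CF=\CT$ and $\CF=\CK$, the complex $\CG_w$ lies in degrees $\le2w$; for $\CK$ this is Proposition \ref{stalk}(2). Since $C$ is a curve, the complex displayed above lies in degrees $\ge2d-2$. Therefore $H_C^i(\CQ_n(\CF))=0$ for $i<0$, and
\[
H^0_C(\CQ_n(\CF))=\mathrm{Hom}\big(H^2_c(C,\mathcal H^{4n-2}(\CG_{2n-1})),\Lambda/J_{n,1}\big).
\]
The sheaf $\mathcal H^{4n-2}(\CG_{2n-1})$ is a sum of ordinary tensor products of the sheaves $\mathcal H^{2i}(\Gr_i\CF_n)$. Removing finitely many points from $C$ does not change $H_c^2$. So Proposition \ref{stalk}(3) shows that $\phi$ induces an isomorphism
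\begin{equation}\label{compare}
H^0_C(\CQ_n(\CK))\xrightarrow{\sim}H^0_C(\CQ_n(\CT)).
\end{equation}

\emph{The induction.} Let $\Lift_n(\CF)$ be the fiber of
\[
\Sec_n(\CN(\CF)^J)\to\Sec_n(\CN(\CF))
\]
over $\mu$ if $\CF=\CK$, and over $\Gamma$ if $\CF=\CT$. By Lemma \ref{latch}, a point of $\Lift_{n-1}(\CF)$ gives a null-homotopy, off the small diagonal, of the image of our section in $\CQ_n(\CF)$. The points of $\Lift_n(\CF)$ above it are the extensions of this null-homotopy to $C^{(n)}$. The obstruction to extending is a class in $H^0_C(\CQ_n(\CF))$, natural in $\CF$. If it vanishes, the space of extensions is contractible, because the negative groups vanish. Hence each $\Lift_n(\CF)$ is empty or contractible.

The coefficients of the cycle $\sigma(a,b)_m$ lie in $J_{|m|,d(m)}$, by hypothesis and admissibility. So $\sigma(a,b)$, restricted from the compactification to $C$, is a section of $(\CN')^J$; this is again the discrete case. By Proposition \ref{normal}, all the spaces $\Lift_n(\CT)$ are nonempty. They are therefore contractible, and every obstruction for $\CT$ vanishes. By \eqref{compare}, every obstruction for $\CK$ vanishes as well. Thus all the spaces $\Lift_n(\CK)$ are nonempty.

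\emph{Conclusion.} Since $J_{n,e+1}A=0$, the map $\CN(\CK)^J_n\to\CN(\CK)_n\otimes A$ factors through $W_e\,\CN(\CK)_n\otimes A$. So $\mu_n\otimes A$ vanishes on $M_{2n-e-1}\otimes A$. Put $k=i_1+\cdots+i_r+e$. Then $\mu_n\otimes A$ vanishes on
\[
P_{2n-1-k}\CK_n\otimes P_{i_1}\CK_n\otimes\cdots\otimes P_{i_r}\CK_n\otimes A.
\]
By \eqref{dual}, this says that the $r$-fold product becomes zero in $R\pi_{n*}A/P_kR\pi_{n*}A$.
\end{proof}

\begin{cor}\label{crude}
Theorem \ref{main}(2) holds with $e=\lfloor n/2\rfloor$ for every $\Lambda$-algebra $A$.
\end{cor}

\begin{proof}
Take $J_{n,d}=\Lambda$ for $2d\le n$ and $J_{n,d}=0$ otherwise. The only label of weight one has $d(m)=2$, so the hypothesis of Proposition \ref{lift} is automatic.
\end{proof}

\subsection{Nakajima operators and the integers $a_m$}
Since the $a_m$ are integers, we may study them in rational cohomology. Let $S$ be projective. For a partition $\lambda$ and $\alpha\in H^*(S^{\ell(\lambda)},\BQ)$, let $\Fq_\lambda(\alpha)$ be the product of the Nakajima operators $\Fq_{\lambda_i}$, applied to the K\"unneth components of $\alpha$. We write $\mathbf1$ for the vacuum. We use the universality theorem of Li--Qin--Wang in the following form.

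\begin{thm}[{\cite[Theorem 4.1 and Section 5]{LQW}}]\label{LQW}
Fix partitions $\lambda^0,\dots,\lambda^r$ of $n$. The integral $\int_{S^{[n]}}\prod_i\Fq_{\lambda^i}(\alpha_i)\mathbf1$ is a linear combination, with rational coefficients independent of $S$ and of the $\alpha_i$, of the numbers
\[
\int_{S^t}(\epsilon_1\boxtimes\cdots\boxtimes\epsilon_t)\cdot\Delta^*(\alpha_0\boxtimes\cdots\boxtimes\alpha_r).
\]
Here $\Delta:S^t\to\prod_iS^{\ell(\lambda^i)}$ runs over the partial diagonals, and each $\epsilon_j$ is one of $1,K_S,K_S^2,c_2(S)$.
\end{thm}

Theorem 4.1 of \cite{LQW} treats products of tautological classes. One passes from these to Nakajima monomials by inverting a triangular system with constant nonzero diagonal entries, and this preserves the shape of the formula.

\begin{lem}\label{xi}
The class $\xi_\nu$ is a linear combination, with rational coefficients independent of $f$, of classes $\Fq_\lambda(f^*\beta)\mathbf1$, where $\beta$ is the class of a partial diagonal in $C^{\ell(\lambda)}$.
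\end{lem}

\begin{proof}
Let $F=F_c$ be a smooth fiber. By \cite[Section 9.3]{N}, there are universal rational numbers $u_\lambda$ with
\[
[F^{(k)}]=\sum_{\lambda\vdash k}u_\lambda\,\Fq_\lambda([F]\boxtimes\cdots\boxtimes[F])\mathbf1 .
\]
This identity already holds in the top rational homology of $\pi_k^{-1}(kc)$. Indeed, that fiber has one irreducible component for each partition of $k$. The monomials on the right are supported on it and are independent in $S^{[k]}$, so its top homology injects into the homology of $S^{[k]}$.

Let $\delta$ denote the pullback of the small diagonal of the appropriate power of $C$, and let $\ell=\ell(\nu)$. We claim that
\[
|\mathrm{Aut}\,\nu|\,\xi_\nu=\sum_{\lambda^i\vdash\nu_i}u_{\lambda^1}\cdots u_{\lambda^\ell}\,\Fq_{\lambda^1}(\delta)\cdots\Fq_{\lambda^\ell}(\delta)\mathbf1 .
\]
Both sides are direct images of $(n+\ell)$-cycles on $C^\ell\times_{C^{(n)}}S^{[n]}$. For a monomial on the right with $t$ parts, the cycle is the Gysin restriction, along $C^\ell\subset C^t$, of the $(n+t)$-dimensional correspondence in $S^t\times_{S^{(n)}}S^{[n]}$ that defines it. The fibers of $\pi_n$ have dimension $n$, so such a cycle is determined by its restriction over a general point $(c_i)\in C^\ell$. There both sides give $\prod_i[F_{c_i}^{(\nu_i)}]$.
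\end{proof}

\begin{prop}\label{binom}
For every label $m$ with $d(m)=1$, the integer $a_m$ is a $\BZ$-linear combination of the numbers $\binom{g-1}{k}$ with $1\le k\le|m|/2$.
\end{prop}

\begin{proof}
Let $h\in H^2(C^{(n)})$ be the class of the locus of divisors containing a given point. For $m=(\nu^0,\dots,\nu^r)$ of weight $n$ with $d(m)\in\{0,1\}$, put
\[
N_m=\int_{S^{[n]}}\xi_{\nu^0}\cdots\xi_{\nu^r}\cdot\pi_n^*h^{d(m)}.
\]
This is the degree of $h^{d(m)}$ on the $m$-component of $\Gamma$. By Proposition \ref{normal}, $N_m=b_m$ if $d(m)=0$. If $d(m)=1$, we obtain
\begin{equation}\label{rec}
N_m=|m|\,a_m+\sum_{\substack{m_0+m_1=m\\ m_0\ne0,\ d(m_0)=0}}N_{m_0}\,|m_1|\,a_{m_1}.
\end{equation}
By Lemma \ref{xi} and the projection formula, $N_m$ is a universal linear combination of integrals
\begin{equation}\label{int}
\int_{S^{[n]}}\prod_{i=0}^r\Fq_{\lambda^i}(f^*\beta_i)\mathbf1,
\end{equation}
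where the $\beta_i$ are products of diagonal classes and point classes on powers of $C$. Apply Theorem \ref{LQW} and push forward to $C^t$, using $f_*1=0$ and $f_*K_S=\kappa:=2g-2$. We find that \eqref{int} is a universal polynomial in $\kappa$, $K_S^2$, $c_2(S)$ and the Euler number $\chi(C)$. By \eqref{rec}, there is a universal polynomial $Q_m$ with
\[
a_m=Q_m(\kappa,K_S^2,c_2(S),\chi(C)).
\]

For $s\ge2$ and $t\ge1$, take a cyclic cover of $C$ of degree $s$, totally ramified over $st$ regular values of $f$. Its total ramification is $v=st(s-1)$. Base change along this cover does not alter $a_m$, by Proposition \ref{normal}. Hence
\[
a_m=Q_m\big(\kappa,\ sK_S^2+2v\kappa,\ sc_2(S)+v\kappa,\ s\chi(C)-v\big).
\]
These pairs $(s,v)$ are Zariski dense in the plane, so $a_m=Q_m(\kappa,0,0,0)$. We may therefore assume that $f$ is the projection $F\times E\to E$, with $E$ a fixed elliptic curve and $F$ of genus $g$.

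Now $K_S^2=c_2(S)=0$. In a nonzero term of Theorem \ref{LQW} every $\epsilon_j$ equals $K_S$, and $t$ equals the total complex degree of the $\beta_i$. That degree is
\[
k=2n-\sum_i(n-\ell(\lambda^i)).
\]
So \eqref{int} is a constant multiple of $(g-1)^k$, and it vanishes unless $k\ge1$.

It also vanishes if $k>n/2$. Indeed, the class $\Fq_\lambda(f^*\beta)\mathbf1$ comes from a morphism to $R\pi_{n*}\BQ$ from the direct image of $\BQ_{C^{\ell(\lambda)}}[-2(n-\ell(\lambda))]$. So it lies in $P_{n-\ell(\lambda)}$, and the indices of the factors of \eqref{int} add up to $2n-k$. By Corollary \ref{crude} and \eqref{dual}, the integral is zero when $2n-k+\lfloor n/2\rfloor<2n$.

Thus, for $m\ne0$, $N_m$ is a polynomial in $g$ of degree $\le|m|/2$ that vanishes at $g=1$. By \eqref{rec} and induction, so is $a_m$. This polynomial takes integer values at all $g\ge1$, so its coefficients in the basis $\binom{g-1}{k}$ are integers.
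\end{proof}

\section{Applications to perverse filtrations}
\subsection{Tautological classes}
In this subsection $A$ is any commutative ring. For a line bundle $L$ on $S$, let $L^{[n]}$ be the tautological bundle of rank $n$ on $S^{[n]}$. Choose a nonconstant morphism $\psi:C\to\BP^1$, and put
\[
\gamma_i=c_i\big((f^*\psi^*\CO(n-i))^{[n]}\big),\qquad0\le i\le n .
\]

\begin{lem}\label{gamma}
We have $\gamma_i\in P_iH^{2i}(S^{[n]},A)$.
\end{lem}

\begin{proof}
Let $B'\subset C^{(n)}$ be the closed set of divisors whose support has at most $n-i$ images under $\psi$. Then $\dim B'\le n-i$. Outside $\pi_n^{-1}(B')$, a basis of $H^0(\BP^1,\CO(n-i))$ gives $n-i+1$ pointwise independent sections of the tautological bundle, so $\gamma_i$ vanishes there. Hence $\gamma_i$ comes from a morphism $A_{B'}[-2i]\to R\pi_{n*}A$. Its source lies in ${}^pD^{\le n+i}$.
\end{proof}

\begin{lem}\label{number}
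Let $F$ be a smooth projective curve of genus $g$, let $k\ge1$, and let $V=\CO_F^{[2k]}$ on $F^{(2k)}$. Put $t_k=\int_{F^{(2k)}}c(V)c(V^\vee)$. Then $t_k-\binom{g-1}{k}$ is a $\BZ$-linear combination of the $\binom{g-1}{j}$ with $1\le j<k$.
\end{lem}

\begin{proof}
Let $\eta$ be the class of $F^{(2k-1)}\subset F^{(2k)}$, and let $\theta$ be the pullback of the theta class. By \cite[Chapter VIII, Section 2]{ACGH} and Poincar\'e's formula,
\[
c(V)=(1-\eta)^{2k+g-1}e^{\theta/(1-\eta)},\qquad\int\eta^{2k-j}\frac{\theta^j}{j!}=\binom gj .
\]
So $c(V)c(V^\vee)=(1-\eta^2)^{2k+g-1}e^{2\eta\theta/(1-\eta^2)}$, and $t_k$ is the coefficient of $u^k$ in
\[
(1-u)^{2k-1}(1+u)^g=(1-u)^{2k-1}(1+u)\cdot\sum_{j\ge0}\binom{g-1}{j}u^j .
\]
The term $j=0$ contributes $\pm\big(\binom{2k-1}{k}-\binom{2k-1}{k-1}\big)=0$, and the term $j=k$ contributes $\binom{g-1}{k}$.
\end{proof}

Given positive integers $w_0,\dots,w_e$ with sum $w\le n$, choose distinct smooth fibers $F_0,\dots,F_e$, and $n-w$ points lying on further distinct smooth fibers. Adding these points defines a subvariety
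\[
Y=F_0^{(w_0)}\times\cdots\times F_e^{(w_e)}\subset S^{[n]}
\]
of dimension $w$. It maps to a point on a stratum of $C^{(n)}$ of dimension $n-w+e+1$. The stalk of $P_{w+e}R\pi_{n*}A$ at this point lies in degrees $\le2w-1$. Therefore
\begin{equation}\label{test}
\int_Y\alpha=0\quad\text{for all }\alpha\in P_{w+e}H^{2w}(S^{[n]},A).
\end{equation}

\subsection{The multiplicativity criterion}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{main}]
(2)$\Rightarrow$(1) follows by taking cohomology.

(1)$\Rightarrow$(3). Take $w_j=2k_j$ in the definition of $Y$. The $\gamma_i$ restrict to the Chern classes of the direct sum of the bundles $\CO_{F_j}^{[2k_j]}$ on $Y$. By Lemma \ref{gamma} and \eqref{test},
\[
t_{k_0}\cdots t_{k_e}=\sum_{i=0}^w(-1)^i\int_Y\gamma_i\gamma_{w-i}=0\quad\text{in }A
\]
whenever $k_0+\cdots+k_e\le n/2$. By Lemma \ref{number}, $\binom{g-1}{k}$ lies in the ideal generated by $t_1,\dots,t_k$. This gives (3).

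(3)$\Rightarrow$(2). For $d\ge1$, let $J_{n,d}\subset\Lambda$ be generated by the products $\binom{g-1}{k_1}\cdots\binom{g-1}{k_d}$ with $k_j\ge1$ and $\sum k_j\le n/2$. Put $J_{n,d}=\Lambda$ for $d\le0$. This family is admissible. For every $r$, Proposition \ref{binom} gives $a_m\in J_{|m|,1}$. Condition (3) says that $J_{n,e+1}A=0$, so Proposition \ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $g=1$, all the binomial coefficients in Theorem \ref{main}(3) vanish. In the situation of (2) we have $(1+u)^{g-1}=(1+u^q)^{(g-1)/q}$ in $A[[u]]$. So the least $k\ge1$ with $\binom{g-1}{k}\ne0$ is $q$. Since $A$ is a field, Theorem \ref{main}(3) is equivalent to $(e+1)q>n/2$.
\end{proof}

\subsection{Splittings for Hitchin-type fibrations}\label{sec:split}
The complex $R\pi_{n*}A/P_{d-1}R\pi_{n*}A$ lies in degrees $\ge d$, and its costalks along the strata of positive codimension lie in degrees $>d$. It follows that $P_dH^d=H^d$, and that
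\begin{equation}\label{generic}
P_{d-1}H^d(S^{[n]},A)=\ker\big(H^d(S^{[n]},A)\to H^d(\text{general fiber of }\pi_n,A)\big).
\end{equation}

\begin{prop}\label{nosplit}
Let $f$ be a fibered surface carrying a line bundle $L$ of fiber degree one. If the perverse filtration on $H^*(S^{[n]},A)$ has a strongly multiplicative splitting $G_\bullet$, then $n!$ is invertible in $A$.
\end{prop}

\begin{proof}
Let $p\le n$ be a prime, and put $x=c_1(L^{[n]})-\gamma_1$. Write its $G_2$-component as $x+y$, with $y\in P_1H^2$. Let $z$ be the $G_{2p}$-component of $c_p(L^{[n]})$.

A general fiber of $\pi_n$ is a product of $n$ curves, and on it $x^p=p!\,c_p(L^{[n]})$. By \eqref{generic}, the class $(x+y)^p-p!\,z$ lies in $G_{2p}\cap P_{2p-1}=0$. Now integrate over $Y=F_0^{(p)}$. The class $x$ restricts to the class of $F_0^{(p-1)}$, so $\int_Yx^p=1$. Also $y^p\in P_p$, so $\int_Yy^p=0$ by \eqref{test}. Hence
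\[
1\equiv\int_Y(x+y)^p=p!\int_Yz\equiv0\pmod{pA},
\]
and $p$ is invertible in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Necessity is Proposition \ref{nosplit}. For sufficiency we show that Zhang's rational splitting is defined over $\BZ[1/n!]$.

The ring $H^*(S,\BZ)=H^*(f^{-1}(0),\BZ)$ is torsion free. Since $f$ has a section, $f^{-1}(0)$ has at most one component of positive geometric genus, and such a component is reduced. If there is one, let $\theta\in H^2(S,\BZ)$ have degree one on it and degree zero on the other components. Otherwise let $\theta$ be the class of the section. In both cases $\theta$ has fiber degree one and $H^1\cup H^1\subset\BZ\theta$.

The classes $1$ and $\theta$ give a decomposition $Rf_*\BZ=\BZ\oplus\CP\oplus\BZ[-2]$. The summand $\CP$ is self-dual and lies in ${}^pD^{\le2}$, so it has type $1$. The resulting splitting of $H^*(S,\BZ)$ is strongly multiplicative, and $K_S\in G_1$.

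The decomposition of $R\rho_*\BQ$ in \cite{dCM} is given by integral correspondences. On stalks, in the bases of Lemma \ref{HC}, it is diagonal with entries $\pm\prod_i\nu_i$. So it holds over $\BZ[1/n!]$, as does the description of the cohomology of symmetric products by invariants. Hence $R\pi_{n*}\BZ[1/n!]$ is a direct sum of complexes of types $0,\dots,2n$, each with free cohomology. After tensoring with $\BQ$, this gives the splitting that is strongly multiplicative by \cite[Theorem 1.6]{Z2}. By freeness it is strongly multiplicative over $\BZ[1/n!]$, and therefore over $A$.
\end{proof}

\subsection{Multiple fibers}\label{sec:enr}
Let $f:S\to\BP^1$ be an elliptic fibration on an Enriques surface; it has two double fibers. Take $A=\BF_2$ and $n=1$, so that condition (3) of Theorem \ref{main} holds with $e=0$.

Let $\alpha\in H^1(S,\BF_2)$ be the class of the K3 cover. The cover is trivial on a general fiber $F$, because $K_S|_F\cong\CO_F$. So $\alpha\in P_0$ by \eqref{generic}. Its square $\alpha^2=\mathrm{Sq}^1\alpha$ is the reduction of the torsion class $K_S\in H^2(S,\BZ)\cong\BZ^{10}\oplus\BZ/2$, and is therefore nonzero.

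On the other hand, $P_0H^2(S,\BF_2)$ restricts to zero on $S\setminus F$, by Artin vanishing on $\BA^1$. So it is contained in the span of $[F]$, which is zero because $F$ is linearly equivalent to a double fiber. Thus $\alpha^2\notin P_0$, and the perverse filtration is not multiplicative.

\end{document}
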